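# Sharp and complete far field expansions for fractal conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entropy solutions of $u_t+(-\Delta)^{\alpha/2}u+\operatorname{div}f(u)=0$ as $|x|\to\infty$. Brandolese and Karch found the first nonlinear term of the far field for $1<\alpha<2$. We prove their expansion for every $\alpha\in(0,2)$ and for data of any size, so shocks are allowed. The remainder is controlled for all times, including in the convection-dominated regime, and its spatial exponents are optimal. For rapidly decaying data, and for the self-similar source solutions, we obtain an expansion to every order and compute the next terms.

## 1. Introduction and results

Let $d\ge1$, $0<\alpha<2$ and $\Lambda=(-\Delta)^{\alpha/2}$. We consider
$$u_t+\Lambda u+\operatorname{div}f(u)=0,\qquad u(\cdot,0)=u_0,\qquad x\in\mathbb R^d.\tag{1}$$
Throughout, $f\in C^1(\mathbb R;\mathbb R^d)$, $f(0)=0$, and $f'(z)=O(|z|^{q-1})$ as $z\to0$, for some $q>1$. "Solution" means entropy solution [1]. For $\alpha>1$ this is the usual mild solution. For $\alpha<1$ it can develop shocks [2]. Pointwise statements about $u$ hold for every $t>0$ and almost every $x$.

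Put
$$n=d+\alpha,\quad \theta=\min(1,\alpha),\quad \tilde q=1+\frac{\alpha-1}d,\quad q^*=1+\frac1n,\quad M=\int u_0 .$$
Let $S(t)=e^{-t\Lambda}$, with kernel $p(x,t)$. For $0<\beta<2$ let $k_\beta(x)=c_\beta|x|^{-d-\beta}$ be the Lévy kernel of $(-\Delta)^{\beta/2}$, and write $k=k_\alpha$. The *dipole term* is
$$D(x,t)=-\nabla k(x)\cdot\int_0^t(t-s)F(s)\,ds,\qquad F(s)=\int f(u(y,s))\,dy .$$
We use two conditions on the data:
$$|u_0(x)|\le C(1+|x|)^{-n},\tag{2}$$
$$|\nabla u_0(x)|\le C(1+|x|)^{-n-1}.\tag{3}$$

### Previous results

For $1<\alpha<2$ and under (2), Brandolese and Karch [7, Theorem 2.1] proved
$$u=S(t)u_0+D+O\big(|x|^{-\min(n+2,\;qn)}\big)$$
on bounded time intervals. Under (3), $qn$ improves to $qn+1$. They bound the constant by $C(1+t)^3$ when $q>\tilde q$, or when $q=\tilde q$ and $\|u_0\|_1$ is small.

For $1<\alpha<2$, $f(z)=b|z|^{\tilde q-1}z$ and $u_0=M\delta_0$ with $M>0$, there is a self-similar *source solution* $u_M=t^{-d/\alpha}U_M(xt^{-1/\alpha})$ [4]. In [7] the same expansion is obtained for $U_M$, assuming $\tilde q>q^*$ and $u_M\le Cp$. Jakubowski and Serafin proved $u_M\asymp p$ for every $M>0$ [13]. For power fluxes, $1<\alpha<2$, $q\ge\tilde q$ and $0\le u_0\in L^1\cap L^\infty$, they also proved that $u\asymp S(t)u_0$ and that the ratio tends to $1$ in the far field [14].

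For $\alpha\le1$ the method of these papers fails, because $\|\nabla p(t)\|_1=ct^{-1/\alpha}$ is not integrable at $0$. The closest result I know in that range is due to Yamamoto and Sugiyama [19]. It concerns small $H^3$ solutions of the quasi-geostrophic equation, and bounds their difference from $Mp$ by $C(1+t)|x|^{-n-1}$. Higher-order expansions are known for the different limit $t\to\infty$ [12], and at spatial infinity for the Navier–Stokes equations [8]. I know of no far field expansion for (1) beyond the dipole.

### New results

Fix $\gamma\ge d/\alpha$ such that $\|u(t)\|_\infty\le C(1+t)^{-\gamma}$. The choice $\gamma=d/\alpha$ is always possible (Section 2). Define
$$\rho(t)=a_0\int_0^t(1+s)^{-\gamma(q-1)}ds,\qquad R(t)=(1+t)^{\gamma/d}+\rho(t),$$
where $a_0>0$ is so large that $|f'(z)|\le\rho'(t)$ whenever $|z|\le\|u(t)\|_\infty$. Also put
$$\ell(t)=t^{1-1/\alpha}+\int_0^t(1+s)^{q-1-1/\alpha}ds .$$

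**Theorem 1 (all $\alpha$, all $q$, all times).** *Let $0<\alpha<2$ and $q>1$, and assume (2). There is $C$, independent of $x$ and $t>0$, such that*
$$|u(x,t)|\le C(1+t)\,(|x|-\rho(t))^{-n}\qquad\text{for }|x|>\rho(t),\tag{4}$$
*and, for $|x|\ge8R(t)$,*
$$|u-S(t)u_0-D|\le C\left[\frac{t\rho(t)R(t)^\theta}{|x|^{n+1+\theta}}+\frac{t(1+t)^q}{|x|^{qn+1}}+\frac{\ell(t)}{|x|^{qn}}\right].\tag{5}$$
*If (3) also holds, the last term can be omitted.*

No smallness or sign condition is imposed. If $q\ge\tilde q$, which is automatic for $\alpha\le1$, the choice $\gamma=d/\alpha$ gives $R\asymp(1+t)^{1/\alpha}$ and $|u|\le Cp(x,1+t)$.

For $q<\tilde q$ a larger radius is needed. Take $d=1$, $1<q<\alpha$, $f(z)=|z|^{q-1}z/q$ and $0\le u_0\not\equiv0$. By [11] we may take $\gamma=1/q$, so $R\asymp t^{1/q}$ for large $t$, and $u$ approaches in $L^1$ an $N$-wave of width $\asymp t^{1/q}$. Hence the bound $|u|\le Ct|x|^{-n}$ cannot hold outside a ball of radius $o(t^{1/q})$.

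For the expansion to all orders we assume one of the following.

* **(S)** $f$ is $C^\infty$ near $0$. In this case we take $q=2$.
* **(P)** $M\neq0$, and $f(z)=|z|^qg(z)$ for small $z$ of the sign of $M$, with $g\in C^\infty(\mathbb R;\mathbb R^d)$.

Define the discrete sets
$$\Gamma_0=\{i+j\alpha+l(1+(q-1)n):\ i,j,l\in\mathbb N_0\},\qquad \Gamma=n+\Gamma_0 .$$

**Theorem 2 (complete expansion).** *Let $0<\alpha<2$ and assume (S) or (P). Let $N>n$, $N\notin\Gamma$, and $|u_0|\le C(1+|x|)^{-N}$. Then, uniformly on bounded time intervals,*
$$u(x,t)=Mt\,k(x)+\sum_{\mu\in\Gamma,\ n<\mu<N}\ \sum_{j=0}^{j_\mu}a_{\mu j}\Big(\frac x{|x|},t\Big)\frac{(\log|x|)^j}{|x|^{\mu}}+O(|x|^{-N})$$
*as $|x|\to\infty$, with $a_{\mu j}$ continuous in $t$ with values in $C^\infty(\mathbb S^{d-1})$. The same holds, for every such $N$, for every source solution $u_M$.*

So for bounded, compactly supported data the expansion holds to every order, even if $u$ has shocks. The terms following the dipole are
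$$W=-\frac{t^{q+1}}{q+1}\operatorname{div}f(Mk(x)),$$
$$Q=\begin{cases}\displaystyle\sum_{i,j}\partial_i\partial_jk(x)\int_0^t(t-s)\int y_if_j(u(y,s))\,dy\,ds,&\alpha\ge1,\\[2mm] \displaystyle\frac12\nabla k_{2\alpha}(x)\cdot\int_0^t(t-s)^2F(s)\,ds,&\alpha<1.\end{cases}$$
They are homogeneous in $x$, of degrees $-(qn+1)$ and $-(n+1+\theta)$ respectively. Put $\mu_0=\min(qn+1,\,n+1+\theta)$.

**Theorem 3 (next term and optimality).** *Let $f(z)=b|z|^{q-1}z$ with $b\in\mathbb R^d\setminus\{0\}$.*

*(a) Suppose that $u_0$ is bounded, decays faster than every power and has $M\ne0$, or that $u=u_M$. Then for each $t>0$*
$$u=S(t)u_0+D+Q+W+o(|x|^{-\mu_0}).$$

*(b) For all $d,\alpha,q$ there is $u_0\in C_c^\infty$ for which $u-S(t)u_0-D$ is not $o(|x|^{-\mu_0})$ for any small $t>0$.*

*(c) For all $d,\alpha,q$ there is $u_0$ satisfying (2) for which $u-S(t)u_0-D$ is not $o(|x|^{-qn})$ for any small $t>0$.*

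Thus the spatial decay rate in (5) is optimal, with or without (3). For the source solution, write $q=\tilde q$ and $m=\int yU_M^q\,dy$. Then $F(s)=s^{1/\alpha-1}\|U_M\|_q^q\,b$ and $\int y\,u_M^q\,dy=s^{2/\alpha-1}m$, so (a) gives
$$\begin{aligned}U_M={}&Mp(\cdot,1)-\frac{\alpha^2\|U_M\|_q^q}{\alpha+1}\,b\cdot\nabla k+\frac{\alpha^2}{2(\alpha+2)}(b\cdot\nabla)(m\cdot\nabla)k\\&-\frac{M^q}{q+1}\,b\cdot\nabla(k^q)+o(|x|^{-\mu_0}).\end{aligned}$$
This removes the restriction $\tilde q>q^*$ from [7, Theorem 2.4] and identifies the remainder there.

### Method

The main tool is a weighted comparison principle (Lemma 5) in which all derivatives fall on a smooth approximate solution. It draws on known ideas: the splitting of $\Lambda$ used to define entropy solutions [1], the damping term in the nonlinear maximum principle of Constantin and Vicol [10], half-relaxed limits [3], and Silvestre's use of semicontinuous envelopes of entropy solutions [18]. The use of the Euler operator in Section 5 is standard for polyhomogeneous expansions [17].

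## 2. Preliminaries

**The kernel.** We use the classical estimates [5, 6, 16]
$$|\partial^\beta p(x,\tau)|\le C_\beta\,\tau(\tau^{1/\alpha}+|x|)^{-n-|\beta|},\tag{6}$$
$$|\partial^\beta(p(x,\tau)-\tau k(x))|\le C\tau^2|x|^{-n-\alpha-|\beta|}\qquad(|\beta|\le1,\ |x|\ge\tau^{1/\alpha}).\tag{7}$$
Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Put $\zeta=1-\chi$.

If $g\in L^1$ and $|\partial^\beta g(y)|\le A|y|^{-n-|\beta|}$, then
$$|\partial^\beta S(\tau)g(x)|\le C(A+\tau\|g\|_1)|x|^{-n-|\beta|}.\tag{8}$$
To see this, write $p=p\,\chi(2\cdot/|x|)+p\,\zeta(2\cdot/|x|)$. Put the derivatives on $g$ in the first convolution and on the kernel in the second. Similarly, splitting $\nabla p*u_0$ at $|x-y|=|x|/2$ gives, under (2),
$$|\nabla S(t)u_0(x)|\le Ct^{-1/\alpha}|x|^{-n}+Ct|x|^{-n-1}.\tag{9}$$

**The splitting.** For $r>0$ put
$$J_r(z)=k(z)\zeta(z/r),\qquad L_r\varphi(x)=\mathrm{p.v.}\!\int(\varphi(x)-\varphi(x+z))k(z)\chi(z/r)\,dz .$$
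Then $\int J_r=\kappa r^{-\alpha}$ for a constant $\kappa>0$, and
$$\Lambda\varphi=L_r\varphi+\kappa r^{-\alpha}\varphi-J_r*\varphi,\qquad |L_r\varphi(x)|\le Cr^{2-\alpha}\sup_{B(x,r)}|\nabla^2\varphi|.\tag{10}$$
Moreover $|\partial^\beta J_r(z)|\le C_\beta(r+|z|)^{-n-|\beta|}$. We will choose $r$ depending on the point under consideration. It is never differentiated.

**Entropy solutions.** We use the following standard facts [1, 9, 15]. For $u_0\in L^1\cap L^\infty$ there is a unique entropy solution $u\in C([0,\infty);L^1)$. It conserves mass, and its $L^1$ and $L^\infty$ norms do not increase. It solves (1) in distributions, so
$$\int(u(t)-S(t)u_0)\,g\,dx=\int_0^t\!\!\int f(u(s))\cdot\nabla S(t-s)g\,dy\,ds\tag{11}$$
whenever $g$ and all its derivatives are integrable.

It is also the limit in $C([0,T];L^1_{\rm loc})$, as $\nu\to0$, of the smooth solutions of
$$u^\nu_t+\Lambda u^\nu+\operatorname{div}f^\nu(u^\nu)=\nu\Delta u^\nu,\qquad u^\nu(0)=u_0^\nu ,$$
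where $f^\nu$ and $u_0^\nu$ are mollifications. (The $L^1$ contraction gives compactness, and every limit is an entropy solution.) The $u^\nu$ obey the same $L^1$ and $L^\infty$ bounds.

Applying (10) at an extremum shows that $h=\|u^\nu(t)\|_\infty$ satisfies $h'\le-\kappa r^{-\alpha}h+Cr^{-n}\|u_0\|_1$ for almost every $t$ and all $r$. Optimizing in $r$ gives $h'\le-ch^{1+\alpha/d}$. Hence $\|u(t)\|_\infty\le C(1+t)^{-d/\alpha}$.

**Source solutions.** By [4, 13], $u_M$ is continuous for $t>0$ and satisfies $0\le u_M\le Cp$. For each $\tau>0$, $u_M(\cdot,\tau+\cdot)$ is the solution with datum $u_M(\tau)$. Identity (11) holds with $S(t)u_0=Mp(t)$.

## 3. A comparison principle in the far field

Define the upper semicontinuous envelope
$$u^*(x,t)=\lim_{h\downarrow0}\ \sup_{|s-t|<h}\ \operatorname*{ess\,sup}_{B(x,h)}u(\cdot,s)\qquad(t>0),$$
and put $u_*=-(-u)^*$. For each $t$ we have $u_*\le u\le u^*$ almost everywhere. We write $\tilde u$ for either envelope. Continuous bounds on $u$ pass to $\tilde u$. In particular $|f'(\tilde u(x,t))|\le\rho'(t)$.

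A *test function* is a function $\varphi$ for which $\varphi,\varphi_t,\nabla\varphi,\nabla^2\varphi$ are continuous.

**Lemma 4.** *Let $u_0\in L^1\cap L^\infty$.*

*(i) Let $\varphi$ be a test function and $0<h<t$. If the maximum of $u^*-\varphi$ over $\bar B(x,2r)\times[t-h,t+h]$ is attained at $(x,t)$, then at that point*
$$\varphi_t+f'(u^*)\cdot\nabla\varphi+L_r\varphi+\kappa r^{-\alpha}u^*\le J_r*u.\tag{12}$$
*The reverse inequality holds for $u_*$ at a minimum of $u_*-\varphi$.*

*(ii) If $a,c$ are constants and $|u_0-a|\le c$ almost everywhere near $x$, then $\limsup_{(y,s)\to(x,0)}|\tilde u(y,s)-a|\le c$.*

*Proof.* Since $-u$ solves an equation of the same type, it suffices to prove the upper inequalities. Let
$$\bar u(x,t)=\limsup_{\nu\to0,\ (y,s)\to(x,t)}u^\nu(y,s).$$
If $\bar u(x,t)<c$, then $u^\nu<c$ near $(x,t)$ for small $\nu$. Thus $u^*\le\bar u$.

We first prove (i) with $\bar u$ in place of $u^*$. By adding $\eta(|y-x|^2+|s-t|^2)$ to $\varphi$, and letting $\eta\to0$ at the end, we may assume that the maximum is strict. Then, along a sequence $\nu\to0$, $u^\nu-\varphi$ attains its maximum over the cylinder at points $(x_\nu,t_\nu)\to(x,t)$ with $u^\nu(x_\nu,t_\nu)\to\bar u(x,t)$. At these points the first derivatives of $u^\nu$ and $\varphi$ agree, $\Delta u^\nu\le\Delta\varphi$, and $L_ru^\nu\ge L_r\varphi$. Hence
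$$\varphi_t+(f^\nu)'(u^\nu)\cdot\nabla\varphi+L_r\varphi+\kappa r^{-\alpha}u^\nu\le J_r*u^\nu+\nu\Delta\varphi .$$
Since $J_r*u^\nu\to J_r*u$ locally uniformly, we can pass to the limit.

It remains to show $\bar u\le u^*$. At a local maximum of $\bar u-\varphi$, the inequality just proved holds for all small $r$. Multiply it by $r^\alpha/\kappa$ and let $r\to0$. As $r^\alpha J_r/\kappa$ is an approximate identity, we get $\bar u\le u^*$ at that point. For arbitrary $(x,t)$, maximize $\bar u(y,s)-j(|y-x|^2+|s-t|^2)$ near $(x,t)$. The maximum points $(x_j,t_j)$ tend to $(x,t)$, and for large $j$
$$\bar u(x,t)\le\bar u(x_j,t_j)\le u^*(x_j,t_j).$$
Upper semicontinuity of $u^*$ completes the proof of (i).

For (ii), choose a smooth $\psi$, constant outside a ball, with $\psi(x)=a+c$ and $\psi\ge u_0^\nu$ for small $\nu$. The maximum principle gives $u^\nu\le\psi+Ct$ with $C$ independent of $\nu$. ∎

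Let $\lambda\in C[0,T]\cap C^1(0,T)$ be nonnegative, with $|f'(\tilde u(x,t))|\le\lambda'(t)$. Put
$$\delta=|x|-\lambda(t),\qquad\Omega=\{(x,t):0<t<T,\ \delta>0\}.$$
For a test function $V$ on $\Omega$ define the residual
$$\mathcal R_r[V]=V_t+f'(\tilde u)\cdot\nabla V+L_rV+\kappa r^{-\alpha}V-J_r*u .$$

**Lemma 5.** *Given $N_1,\dots,N_m>0$, there is $\varepsilon_0\in(0,1/4]$, depending only on these numbers and on $d,\alpha$, with the following property. Let $B=\sum_jh_j(t)\delta^{-N_j}$, where $0\le h_j\in C^1(0,T)$ and $\inf h_1>0$. Suppose that, for both envelopes:*

1. *$\tilde u-V$ is bounded in $\Omega$;*
2. *$\limsup(|\tilde u-V|-B)\le0$ at each point $(x,0)$ with $|x|>\lambda(0)$;*
3. *at each point of $\Omega$ where $|\tilde u-V|>B$, there is $r\in(0,\varepsilon_0\delta]$ with*
$$|\mathcal R_r[V]|\le\sum_j\Big(h_j'+\frac\kappa2r^{-\alpha}h_j\Big)\delta^{-N_j}.$$

*Then $|\tilde u-V|\le B$ in $\Omega$.*

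*Proof.* By (10) we can choose $\varepsilon_0$ so that, for $r\le\varepsilon_0\delta$,
$$|L_r\delta^{-N_j}|\le Cr^{2-\alpha}\delta^{-N_j-2}\le\frac\kappa2r^{-\alpha}\delta^{-N_j},\qquad \big|L_r|x|\big|\le\kappa r^{-\alpha}|x|.$$
Suppose $u^*-V-B>0$ somewhere. Put $P=\eta\,(|x|+\lambda(t)+(T-t)^{-1})$. For small $\eta>0$ the upper semicontinuous function $u^*-V-B-P$ has a positive supremum. This supremum is attained in $\Omega$. Indeed, by hypothesis 1, $P$ excludes $|x|\to\infty$ and $t\to T$, and $B$ excludes $\delta\to0$. Hypothesis 2 excludes $t\to0$.

At a maximum point take $r$ from hypothesis 3, and put
$$\mathcal L=\partial_t+f'(u^*)\cdot\nabla+L_r+\kappa r^{-\alpha}.$$
Apply (12) with $\varphi=V+B+P$. Since $u^*>\varphi$ at this point, we get
$$\mathcal R_r[V]+\mathcal LB+\mathcal LP\le0 .$$
Because $|f'(u^*)|\le\lambda'$, the operator $\partial_t+f'(u^*)\cdot\nabla$ gives a nonnegative value on $\delta^{-N_j}$ and on $|x|+\lambda$. Therefore
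$$\mathcal LB\ge\sum_j\Big(h_j'+\frac\kappa2r^{-\alpha}h_j\Big)\delta^{-N_j},\qquad \mathcal LP>0 .$$
This contradicts hypothesis 3. The bound $u_*-V\ge-B$ is symmetric. ∎

The proof uses only Lemma 4(i), so Lemma 5 also applies to $u_M$.

## 4. Proof of Theorem 1

In this section $T$ is arbitrary, and the constants $C$ and $K$ do not depend on it.

**Step 1: proof of (4).** Take $\lambda=\rho$, $V=0$, $B=K(1+t)\delta^{-n}$ and $r=\varepsilon_0\delta$. Then
$$|\mathcal R_r[0]|=|J_r*u|\le C\|u_0\|_1\delta^{-n}.$$
For large $K$, hypothesis 2 follows from (2) and Lemma 4(ii). Lemma 5 gives (4). In particular,
$$|\tilde u(y,s)|\le C(1+s)|y|^{-n}\qquad\text{for }|y|\ge2R(s).\tag{13}$$

**Step 2: moments of the flux.** We claim that
$$\int_0^t\!\!\int|f(u)|\le C\rho(t),\qquad\int_0^t\!\!\int|y|^\theta|f(u)|\le C\rho(t)R(t)^\theta.\tag{14}$$
The inequality $|f(u(s))|\le\rho'(s)|u(s)|$ gives the first bound, and also the contribution of $|y|\le2R(s)$ to the second. For the rest use (13), $1+s\le R(s)^\alpha$, $qn>d+\theta$ and $R(s)^{-d}\le(1+s)^{-\gamma}$:
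$$\int_{|y|>2R(s)}|y|^\theta|f(u)|\,dy\le CR(s)^{\theta-d(q-1)}\le CR(s)^\theta\rho'(s).$$

**Step 3: the approximate solution.** Now take $\lambda=4R$ and
$$V=v-H,\qquad v=S(t)u_0,\qquad H(x,t)=\int_0^t\nabla p(x,t-s)\cdot F(s)\,ds .$$
By (6), $V$ is a bounded test function on $\Omega$. Put $G_\tau=S(\tau)J_r$. Since $\nabla p(x,0^+)=0$ for $x\neq0$, (10) gives
$$(\partial_t+L_r+\kappa r^{-\alpha})V=J_r*v-\int_0^t\nabla G_{t-s}(x)\cdot F(s)\,ds .$$
Using (11) with $g=J_r(x-\cdot)$, we obtain $\mathcal R_r[V]=f'(\tilde u)\cdot\nabla V+I_r$, where
$$I_r=\int_0^t\!\!\int\big[\nabla G_{t-s}(x-y)-\nabla G_{t-s}(x)\big]\cdot f(u(y,s))\,dy\,ds .$$

In $\Omega$ we have $|\nabla H|\le Ct\rho|x|^{-n-2}\le Ct|x|^{-n-1}$. By (9) and (13),
$$|f'(\tilde u)\cdot\nabla V|\le C(1+t)^q|x|^{-qn-1}+Ct^{-1/\alpha}(1+t)^{q-1}|x|^{-qn}.\tag{15}$$
Under (3) we use (8) instead of (9), and the last term is absent.

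The bracket in $I_r$ is bounded by $Cr^{-n-1}\min(1,|y|/r)\le Cr^{-n-1-\theta}|y|^\theta$. So (14) gives, for every $r$,
$$|I_r|\le C\rho R^\theta r^{-n-1-\theta}.\tag{16}$$

We need a second bound when $t\le1$ and $r=\varepsilon t^{1/\alpha}$, with $\varepsilon$ fixed. For $\tau\le t$ we then have $\tau\|J_r\|_1\le C_\varepsilon$, so (8) gives $|\nabla^jG_\tau(z)|\le C_\varepsilon|z|^{-n-j}$ for $j=1,2$. For $|y|\le|x|/2$ the bracket is therefore at most $C_\varepsilon|y|^\theta|x|^{-n-1-\theta}$. For $|y|>|x|/2$ the same bound holds for $|\nabla G_\tau(x)|$. By (13), the remaining part of $I_r$ is at most
$$t\,\|\nabla J_r\|_1\sup_{s\le t,\ |y|>|x|/2}|f(u(y,s))|\le Ctr^{-\alpha-1}|x|^{-qn}.$$
Thus, in this case,
$$|I_r|\le C_\varepsilon\big(\rho R^\theta|x|^{-n-1-\theta}+t^{-1/\alpha}|x|^{-qn}\big).\tag{17}$$

**Step 4: comparison.** For $0<\eta\le1\le K$ put
$$B=h_1\delta^{-n-1-\theta}+h_2\delta^{-qn-1}+h_3\delta^{-qn},\qquad h_1=Kt\rho R^\theta+\eta,\quad h_2=Kt(1+t)^q .$$
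Then $h_1'\ge K\rho R^\theta$ and $h_2'\ge K(1+t)^q$.

If (3) holds, take $h_3=0$ and $r=\varepsilon_0\delta$. Hypothesis 3 of Lemma 5 follows from (15) and (16) for large $K$. Hypothesis 2 follows from Lemma 4(ii) and the continuity of $u_0$.

In general, take
$$h_3=K\Big[t^{1-1/\alpha}+2^{1/\alpha}\Big(1+\frac2\alpha\Big)\int_0^t(1+s)^{q-1-1/\alpha}ds\Big]+\eta t^{-1/\alpha}.$$
Hypothesis 2 holds because $h_3\to\infty$ as $t\to0$. Fix $\varepsilon\le\varepsilon_0$ with $\frac\kappa2\varepsilon^{-\alpha}\ge1+1/\alpha$, and choose
$$r=\varepsilon\min(\delta,t^{1/\alpha})\quad(t\le1),\qquad r=\varepsilon\delta\quad(t>1).$$
By (15)–(17), in all cases
$$|\mathcal R_r[V]|\le C\big[\rho R^\theta\delta^{-n-1-\theta}+(1+t)^q\delta^{-qn-1}+t^{-1/\alpha}(1+t)^{q-1}\delta^{-qn}\big].$$
For $t\le1$ we have $h_3'\ge-h_3/(\alpha t)$, and therefore
$$h_3'+\frac\kappa2r^{-\alpha}h_3\ge \frac{h_3}t\ge Kt^{-1/\alpha}.$$
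This is where the damping term replaces the divergent Duhamel integral. For $t>1$, differentiation gives $h_3'\ge Kt^{-1/\alpha}(1+t)^{q-1}$. So hypothesis 3 holds for a large $K$ independent of $\eta$.

In both cases $|u-V|\le B$. Let $\eta\to0$, and note that $\delta\ge|x|/2$ for $|x|\ge8R(t)$. In that region (7) and (14) give
$$|H+D|\le Ct^2\rho|x|^{-n-1-\alpha}\le Ct\rho R^\theta|x|^{-n-1-\theta}.$$
This proves (5). ∎

## 5. Proof of Theorem 2

Fix $T$. In this section $O(\cdot)$ and $o(\cdot)$ refer to $|x|\to\infty$, uniformly in $t\le T$.

### Expansions

A *symbol of order $-N$* is a function $g(x,t)$, defined for large $|x|$ and $0\le t\le T$, whose $x$-derivatives are all continuous in $(x,t)$ and satisfy $\partial^\beta g=O(|x|^{-N-|\beta|})$. A *monomial of exponent $\mu$* is a function
$$a(x/|x|,t)\,|x|^{-\mu}(\log|x|)^j,\qquad a\in C([0,T];C^\infty(\mathbb S^{d-1})),\quad j\in\mathbb N_0 .$$
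Let $\mathcal A$ be the class of functions $g$ such that, for each $N\notin\Gamma$, $g$ is a finite sum $g_{<N}$ of monomials with exponents in $\Gamma\cap(-\infty,N)$, plus a symbol of order $-N$. We always collect like terms. Then an element of $\mathcal A$ that is $O(|x|^{-N})$ has no term of exponent below $N$, and one that is $o(|x|^{-n})$ has no term of exponent $n$.

Call $V$ *admissible* if
$$V(x,t)=\zeta(x)\int_0^t\big(Mk(x)+\Psi(x,s)\big)\,ds,$$
where $\Psi$ is a finite sum of monomials with exponents in $\Gamma\setminus\{n\}$.

**Lemma 6.** *If $V$ is admissible, then $\Lambda V$ and $\operatorname{div}f(V)$ belong to $\mathcal A$. Moreover, for large $|x|$ and small $|z|$,*
$$|(f'(z)-f'(V))\cdot\nabla V|\le C|z-V|/|x|.\tag{18}$$

*Proof.* Let $\mathcal E=x\cdot\nabla$. We first note that if $g$ has continuous $x$-derivatives of all orders, $\sigma\in\Gamma$, and $(\mathcal E+\sigma)g\in\mathcal A$, then $g\in\mathcal A$. To see this, solve the equation term by term along rays.

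* A monomial on the right side has a solution that is a sum of monomials of the same exponent. One extra logarithm appears if that exponent is $\sigma$.
* A symbol $h$ of order $-N<-\sigma$ has the solution $-\int_1^\infty s^{\sigma-1}h(sx,t)\,ds$, which is a symbol of order $-N$.
* A smooth solution of the homogeneous equation is a monomial of exponent $\sigma$.

Now let $g$ be $\zeta$ times a monomial with exponent $\mu\in\Gamma$ and logarithmic power $j$. Then $\phi=(\mathcal E+\mu)^{j+1}g$ is smooth and compactly supported in $x$. By scaling, $\Lambda\mathcal E=(\mathcal E+\alpha)\Lambda$, so
$$(\mathcal E+\mu+\alpha)^{j+1}\Lambda g=\Lambda\phi .$$
For large $|x|$ we have $\Lambda\phi=-k*\phi$. By Taylor's formula this lies in $\mathcal A$, with exponents in $n+\mathbb N_0$. Applying the observation above $j+1$ times gives $\Lambda g\in\mathcal A$. Hence $\Lambda V\in\mathcal A$.

Under (S), expand $f(V)$ by Taylor's formula at $0$. Since $n\in\Gamma_0$ and $\Gamma_0$ is closed under addition, $\operatorname{div}f(V)\in\mathcal A$. Inequality (18) holds because $f'$ is Lipschitz near $0$.

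Under (P), for large $|x|$ we have $V=Mtk\,(1+Z)$, where $Z=(Mk)^{-1}\int_0^1\Psi(x,st)\,ds$ is a finite sum of monomials with exponents in $\Gamma_0\setminus\{0\}$. So
$$f(V)=(|M|tk)^q(1+Z)^qg(V).$$
Taylor expansion in $Z$ and $V$ shows that $\operatorname{div}f(V)\in\mathcal A$, with exponents in $qn+1+\Gamma_0\subset\Gamma$. Also $|\nabla V|\le C|V|/|x|$. If $|z-V|<|V|/2$, then (18) follows from the bound $|f''|\le C|V|^{q-2}$ between $z$ and $V$. Otherwise $|V|\le2|z-V|$, and (18) follows from the boundedness of $f'$. ∎

Let $N>d$ be a non-integer. If $w(\cdot,t)$ is bounded in $L^1$ and $w=O(|x|^{-N})$, define its multipole sum
$$\Pi_Nw=\sum_{|\beta|<N-d}\frac{(-1)^{|\beta|}}{\beta!}\,\partial^\beta k(x)\int y^\beta w(y,t)\,dy .$$

**Lemma 7.** *For such $w$, and $r=\varepsilon|x|$ with fixed $\varepsilon\in(0,1/2]$,*
$$J_r*w=\Pi_Nw+O(|x|^{-N-\alpha}).$$
*If $w$ is also a symbol of order $-N$, then $\Lambda w+\Pi_Nw=O(|x|^{-N-\alpha})$.*

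*Proof.* Let $l=\lfloor N-d\rfloor$. Expand $y\mapsto J_r(x-y)$ to order $l$ at $y=0$, noting that $J_r=k$ near $x$. Since $\|\partial^\beta J_r\|_\infty\le C|x|^{-n-|\beta|}$, the error is at most
$$C|x|^{-n}\min\{(|y|/|x|)^{l+1},\ (|y|/|x|)^l\}.$$
As $l<N-d<l+1$, its integral against $|w|$ is $O(|x|^{-n+d-N})$. This proves the first claim. The second follows from (10). ∎

### The induction

Write $N_*$ for the exponent in Theorem 2. Choose
$$d<N_0<n<N_1<\dots<N_J=N_*$$
with steps at most $\theta$ and with $N_j\notin\Gamma\cup\mathbb N$ for $j<J$. For admissible $V$ with $u-V=O(|x|^{-N})$, put
$$E_N[V]=V_t+\operatorname{div}f(V)+\Lambda V-\Pi_N(u-V).$$
The moments in $\Pi_N(u-V)$ are continuous on $[0,T]$, because $u$ is weakly continuous in time as a measure and the tail bound is uniform. By Lemma 6, $E_N[V]\in\mathcal A$.

We show that for each $N=N_j$ there is an admissible $V$ such that

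* **(A)** $\tilde u-V=O(|x|^{-N})$;
* **(B)** if $j<J$, then $E_N[V]$ is both $O(|x|^{-N})$ and $o(|x|^{-n})$.

Statement (A) for $j=J$ is the theorem.

**Base case.** Let $N=N_0$ and $V=\zeta Mtk$. Then (A) follows from (4), or from $u_M\le Cp$. By Lemma 7 and conservation of mass,
$$E_N[V]=Mk-\Pi_Nu+O(|x|^{-qn-1}+|x|^{-N-\alpha})=O(|x|^{-n-1}+|x|^{-N-\alpha}).$$
Since $N+\alpha>n$, this gives (B).

**Inductive step.** Let $V$ satisfy (A) and (B) for $N=N_j$, and put $N'=N_{j+1}$. Define
$$Y=-\zeta\int_0^t(E_N[V])_{<N'}\,ds,\qquad V'=V+Y .$$
By (B), all exponents in $Y$ exceed $\max(N,n)$. So $V'$ is admissible, $Y$ is a symbol of order $-N$, and $\tilde u-V'=O(|x|^{-N})$. We have
$$E_N[V']=\big(E_N[V]+Y_t\big)+\big(f'(V')\cdot\nabla Y+(f'(V')-f'(V))\cdot\nabla V\big)+\big(\Lambda Y+\Pi_NY\big).$$
The first group is $O(|x|^{-N'})$ by construction. The second is $O(|x|^{-N-1})$ by (18). The third is $O(|x|^{-N-\alpha})$ by Lemma 7. Hence
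$$E_N[V']=O(|x|^{-N'}).\tag{19}$$

Let $\varepsilon_0$ be given by Lemma 5 for the exponent $N'$, and take $r=\varepsilon_0|x|/2$. By (10),
$$\mathcal R_r[V']=E_N[V']+(f'(\tilde u)-f'(V'))\cdot\nabla V'+\Pi_N(u-V')-J_r*(u-V').$$
By (18), (19) and Lemma 7, there is $X$ such that $|\mathcal R_r[V']|\le C|x|^{-N'}$ for $|x|\ge X$.

Take $\lambda=1+\rho$. For $u_M$ take instead $\lambda=1+Ct^{1/\alpha}$, which is allowed because $|f'(u_M)|\le Ct^{1/\alpha-1}$. In both cases $\tilde u-V'$ is bounded in $\Omega$. Enlarge $X$ so that $X\ge2\lambda(T)$. Then $r\le\varepsilon_0\delta$ for $|x|\ge X$.

Apply Lemma 5 with $B=K(1+t)\delta^{-N'}$. For large $K$ we have $B\ge|\tilde u-V'|$ where $|x|\le X$, and hypothesis 3 holds where $|x|\ge X$. Since $V'(\cdot,0)=0$, hypothesis 2 follows from the decay of $u_0$ and Lemma 4(ii), or from $u_M\le Cp$. This proves (A) for $V'$ and $N'$.

Finally, suppose $j+1<J$. The terms of $(\Pi_{N'}-\Pi_N)(u-V')$ have $|\beta|>N-d$, so they are $O(|x|^{-N-\alpha})$. Together with (19) and $N'>n$, this gives (B). ∎

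## 6. Proof of Theorem 3

Put $w=u(t)-S(t)u_0$.

**(a)** Apply Theorem 2 to $u$, and to the linear equation ($b=0$). It shows that $\Phi=w-D-Q-W$ is a finite sum of monomials plus $o(|x|^{-\mu_0})$. For $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ put $\varphi_X=X^{-d}\varphi(\cdot/X)$. It suffices to prove
$$\int\Phi\,\varphi_X=o(X^{-\mu_0})\qquad(X\to\infty).\tag{20}$$
Indeed, a nonzero leading monomial of exponent $\mu\le\mu_0$ would make this integral comparable to $X^{-\mu}(\log X)^j$ for a suitable $\varphi$.

By the Fourier transform, $S(h)\varphi=\varphi-h\Lambda\varphi+\frac12h^2\Lambda^2\varphi+O(h^3)$ in $C^1_b$. By (11) and scaling,
$$\int w\,\varphi_X=T_0+T_1+T_2+O(X^{-n-1-2\alpha}),$$
where
$$T_i=\frac{(-1)^i}{i!}X^{-d-1-i\alpha}\int_0^t(t-s)^i\int f(u(y,s))\cdot(\nabla\Lambda^i\varphi)(y/X)\,dy\,ds .$$

*The term $T_0$.* Substitute $y=Xz$. By Theorem 2, $X^nu(Xz,s)\to Msk(z)$ uniformly for $z\in\operatorname{supp}\varphi$ and $s\le t$. Since $f$ is homogeneous,
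$$T_0=\int W\varphi_X+o(X^{-qn-1}).$$

*The term $T_1$.* Near $z=0$ we have $\Lambda\varphi(z)=-\int k(x-z)\varphi(x)\,dx$. Hence
$$\nabla\Lambda\varphi(0)=\int\varphi\,\nabla k,\qquad\partial_i\partial_j\Lambda\varphi(0)=-\int\varphi\,\partial_i\partial_jk .$$
Expand $\nabla\Lambda\varphi(z)$ at $0$, to first order if $\alpha\ge1$ and to order zero if $\alpha<1$. The error is at most $C|z|^\theta$ everywhere, and is $o(|z|^\theta)$ as $z\to0$. Also $\int_0^t\!\int|y|^\theta|f(u)|<\infty$, by (14) or by $u_M\le Cp$. Dominated convergence gives
$$T_1=\int(D+Q)\varphi_X+o(X^{-n-2})\quad(\alpha\ge1),$$
$$T_1=\int D\varphi_X+o(X^{-n-1-\alpha})\quad(\alpha<1).$$

*The term $T_2$.* By dominated convergence,
$$T_2=X^{-n-1-\alpha}\Big(\frac12\nabla\Lambda^2\varphi(0)\cdot\int_0^t(t-s)^2F(s)\,ds+o(1)\Big).$$
For $\alpha>1$ this is $o(X^{-n-2})$. The same is true for $\alpha=1$, since $\Lambda^2\varphi=-\Delta\varphi$ vanishes near $0$. For $\alpha<1$ we have $\nabla\Lambda^2\varphi(0)=\int\varphi\nabla k_{2\alpha}$, so $T_2=\int Q\varphi_X+o(X^{-n-1-\alpha})$.

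Adding the three terms proves (20).

**(b)** Take $0\le u_0\in C_c^\infty$ with $m_0=\int y\,u_0^q\,dy\neq0$. Then $W$ is $t^{q+1}$ times a fixed nonzero odd function of $x$. By (a), it suffices to show that for small $t$ we have $Q\not\equiv0$ and $Q+W\not\equiv0$.

If $\alpha\ge1$, then $2t^{-2}Q\to(b\cdot\nabla)(m_0\cdot\nabla)k$ as $t\to0$. This limit is not identically zero, since a function decaying at infinity with a vanishing directional derivative must vanish. As $Q$ is even in $x$, it cannot cancel $W$.

If $\alpha<1$, then $6t^{-3}Q\to\|u_0\|_q^q\,b\cdot\nabla k_{2\alpha}\not\equiv0$. The degrees of $Q$ and $W$ coincide only if $q=1+\alpha/n<2$. In that case $t^{q+1}\gg t^3$, so again there is no cancellation.

**(c)** After a rotation, $b$ is a multiple of $e_1$. Take
$$u_0=(1+|x|)^{-n}\psi(x),\qquad\psi(x)=2+\sin x_1,\qquad \xi_j=2\pi je_1 .$$
Split $\int p(\xi_j+y-z,s)u_0(z)\,dz$ into the regions $|z-\xi_j|\le|\xi_j|/2$, $|z|\le|\xi_j|/2$, and the rest. Using (6), (7) and dominated convergence, we get for $s>0$
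$$|\xi_j|^nS(s)u_0(\xi_j+y)\longrightarrow g(y,s):=S(s)\psi(y)+c_\alpha Ms .$$
By (5), $|\xi_j|^nu(\xi_j+y,s)$ has the same limit. By (4) and the boundedness of $u$, it is bounded by $C(1+|y|)^n$ for $s\le1$.

Since $\operatorname{div}f(\psi)$ is not a polynomial, there is a real Schwartz function $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\int f(\psi)\cdot\nabla\varphi\ne0$. The functions $S(\tau)\varphi$, $0\le\tau\le1$, are bounded in the Schwartz class. So (11) and dominated convergence give
$$|\xi_j|^{qn}\int w(\xi_j+y)\varphi(y)\,dy\longrightarrow\int_0^t\!\!\int f(g(y,s))\cdot\nabla S(t-s)\varphi\,dy\,ds .$$
The limit equals $t\int f(\psi)\cdot\nabla\varphi+o(t)$, so it is nonzero for small $t>0$.

For every $l$, $\varphi$ is $\Delta^l$ of a Schwartz function. Integration by parts shows that $\int(\zeta D)(\xi_j+y,t)\varphi(y)\,dy$ decays faster than every power of $|\xi_j|$. If $w-D$ were $o(|x|^{-qn})$, dominated convergence applied to $w-\zeta D$ would therefore make the limit above zero. This is a contradiction. ∎
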